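\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{remark}[thm]{Remark}
\newcommand{\X}{\mathscr{X}(\Omega)}
\newcommand{\g}{\mathbf{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}
{\bf\Large A Short Proof of the Compact Embedding\\[3pt]
Theorem for Generalized Sobolev Spaces}\footnote{2020 Mathematics
Subject Classification: 46B50, 46E35. Key words and phrases: compact
embedding, Poincar\'e inequality, total boundedness.}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\bf Abstract:} The abstract compact embedding
theorem of Chua, Rodney and Wheeden is derived from a single estimate,
which shows that the bounded functions $\tanh f$ lie close to a
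finite-dimensional cube of step functions. The proof needs no weak
compactness, Egorov theorem, H\"older inequality or interpolation, and
the local averages are neither estimated nor passed to a limit. It also
shows that the Poincar\'e inequalities alone produce an almost
everywhere convergent subsequence, whose limit may take infinite
values.\par}

\section{The General Theorem}

Our purpose is to give a short proof, at full strength, of the main
theorem of Chua, Rodney and Wheeden \cite[Theorem 1.1]{CRW}. That result
turns local Poincar\'e inequalities on an arbitrary finite measure space
into compactness in Lebesgue spaces. Its consequences include the
Rellich--Kondrachov theorem and analogues for Sobolev spaces defined by
degenerate quadratic forms.

The plan is to prove compactness for $\tanh f$ rather than for $f$, and
to leave the integrability of $f$ until the end. Composition with
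$\tanh$ was used for a similar purpose by Chambolle and Crismale
\cite{CC} in fracture mechanics. We discuss this and other earlier work
after the proof. The present section also treats the two companion
theorems of \cite[\S1]{CRW}, and Section 2 illustrates the method in
$\mathbb{R}^n$.

We keep the notation of \cite{CRW}. Thus $(\Omega,\Sigma,w)$ is a
measure space, $L^p_w(\Omega)$ is its real Lebesgue space, and
$f_{E,w}=w(E)^{-1}\int_E f\,dw$ when $0<w(E)<\infty$. The role of
gradients is played by a normed linear space $\X$ of measurable
vector-valued functions on $\Omega$. It comes with a family
$\Sigma_0\subset\Sigma$ and constants $1\le C_1,C_2,p<\infty$ for which
the following hold.

\medskip
\noindent (A) If $\g\in\X$ and $F\in\Sigma_0$, then $\g\chi_F\in\X$.

\medskip
\noindent ($B_p$) If $\g\in\X$, and $F_1,\dots,F_J\in\Sigma_0$ satisfy
$\sum_\ell\chi_{F_\ell}\le C_1$ on $\Omega$, then
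\[
\sum_\ell\|\g\chi_{F_\ell}\|_{\X}^p\le C_2\|\g\|_{\X}^p .
\]

\begin{thm}[Chua--Rodney--Wheeden]\label{general}
Assume that $w(\Omega)<\infty$, $1\le p<\infty$, $1<N\le\infty$, and
that (A) and ($B_p$) hold. Let $\cS\subset L^N_w(\Omega)\times\X$ satisfy
\[
\|f\|_{L^N_w(\Omega)}+\|\g\|_{\X}\le M<\infty
\quad\text{for all }(f,\g)\in\cS .
\]
Assume that to each $\ep>0$ there correspond sets
$E_1,\dots,E_J\in\Sigma$ of positive measure and
$F_1,\dots,F_J\in\Sigma_0$ with

\smallskip
\noindent (i) $w(\Omega\setminus\bigcup_\ell E_\ell)<\ep$;

\noindent (ii) $\sum_\ell\chi_{F_\ell}\le C_1$ on $\Omega$;

\noindent (iii) $\|f-f_{E_\ell,w}\|_{L^p_w(E_\ell)}\le
\ep\,\|\g\chi_{F_\ell}\|_{\X}$ for all $\ell$ and all $(f,\g)\in\cS$.

\smallskip
\noindent Write $\hat\cS$ for the set of functions in $L^N_w(\Omega)$
that are a.e.-$w$ limits of sequences of first components of pairs in
$\cS$. Then each sequence $\{f_k\}\subset\hat\cS$ has a subsequence that
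converges to some $f\in L^N_w(\Omega)$ both a.e.-$w$ and in
$L^q_w(\Omega)$, simultaneously for all $1\le q<N$.
\end{thm}

Besides Fatou's lemma and bounded convergence, we use only two textbook
facts. A totally bounded subset of a complete metric space has compact
closure. The space $L^p_w(\Omega)$ is complete, and each norm convergent
sequence in it has a subsequence converging a.e.-$w$
\cite[Theorems 3.11 and 3.12]{Ru}. Recall also that $\tanh$ is
$1$-Lipschitz on $\mathbb{R}$ and extends to a homeomorphism of
$[-\infty,\infty]$ onto $[-1,1]$.

\medskip
\noindent{\bf Proof:} {\it Step 1.} We show that
$\cT=\{\tanh f:(f,\g)\in\cS\}$ is totally bounded in $L^p_w(\Omega)$.
Given $\ep>0$, put $D_\ell=E_\ell\setminus\bigcup_{i<\ell}E_i$. The set
\[
K=\Big\{\sum_{\ell=1}^J t_\ell\chi_{D_\ell}:\ -1\le t_\ell\le 1\Big\}
\]
is a continuous image of $[-1,1]^J$, so it is compact in
$L^p_w(\Omega)$. For $(f,\g)\in\cS$, let
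$s=\sum_\ell\tanh(f_{E_\ell,w})\chi_{D_\ell}\in K$. Then $|\tanh f-s|$
is at most $|f-f_{E_\ell,w}|$ on $D_\ell$, and at most $1$ outside
$\bigcup_\ell E_\ell$. By (i)--(iii) and ($B_p$),
\begin{equation}\label{key}
\int_\Omega|\tanh f-s|^p\,dw
\le\ep+\sum_\ell\int_{E_\ell}|f-f_{E_\ell,w}|^p\,dw
\le\ep+C_2M^p\ep^p .
\end{equation}
Thus $\cT$ lies within arbitrarily small distance of a compact set. It
is therefore totally bounded, and its closure $\overline{\cT}$ is
compact.

\smallskip
{\it Step 2.} Let $\{f_k\}\subset\hat\cS$. By bounded convergence,
$\tanh f_k\in\overline{\cT}$. Hence a subsequence $\{\tanh f_{k_i}\}$
converges in $L^p_w(\Omega)$ and a.e.-$w$. Inverting $\tanh$, we see
that $f_{k_i}$ converges a.e.-$w$ to a measurable function
$f:\Omega\to[-\infty,\infty]$. The bound $\|\cdot\|_{L^N_w(\Omega)}\le M$
is preserved under a.e.\ limits (by Fatou's lemma, or trivially if
$N=\infty$), so it holds for each $f_k$ and then for $f$. In particular,
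$f$ is finite a.e.-$w$ and belongs to $L^N_w(\Omega)$.

\smallskip
{\it Step 3.} Let $1\le q<N$ and $h_i=|f_{k_i}-f|$, so that $h_i\to0$
a.e.-$w$ and $\|h_i\|_{L^N_w(\Omega)}\le2M$. If $N=\infty$, then
$\int_\Omega h_i^q\,dw\to0$ by bounded convergence. If $N<\infty$, then
$h_i^q\le\min(h_i,R)^q+R^{q-N}h_i^N$ for every $R>0$, and bounded
convergence gives
\[
\limsup_{i\to\infty}\int_\Omega h_i^q\,dw\le R^{q-N}(2M)^N .
\]
Letting $R\to\infty$ finishes the proof. \qed

\medskip
The proof in \cite{CRW} starts from a weakly or weak-star convergent
subsequence. It transfers the Poincar\'e estimate from $\cS$ to
$\hat\cS$ through convergence of averages, which rests on Egorov's
theorem. It then estimates $f_m-f_k$ on $\bigcup_\ell E_\ell$ by two
separate sums, reaches $L^1_w(\Omega)$ by H\"older's inequality, and
reaches $L^q_w(\Omega)$ by interpolation. Monticelli and Rodney
\cite{MR} also use weak convergence, H\"older's inequality and
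interpolation in their later results for degenerate spaces. Other
compactness theorems based on Poincar\'e inequalities or coverings
appear in \cite[\S8]{HK}, \cite{K} and \cite{BK}. Bj\"orn and
Ka{\l}amajska \cite{BK} allow general constants in place of averages, as
we do below, but their sets must cover up to measure zero.

The devices used above are not new individually. Proving total
boundedness by approximation with step functions is classical; see
Hanche-Olsen and Holden \cite{HH} and, for criteria of Fr\'echet type in
the topology of convergence in measure, \cite{Kr} and
\cite[\S5]{AGS}. Step 3 is the usual proof of a case of Vitali's
convergence theorem. The closest antecedent of Steps 1 and 2 is the
compactness part of \cite[\S3]{CC}. There $\tanh$ is composed with
piecewise affine approximations on Euclidean cubes, an estimate like
\eqref{key} is proved, and a diagonal argument yields a limit that may
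be infinite.

Our contribution is to observe that this composition removes all the
auxiliary work in Theorem \ref{general}, including the work that remains
if one merely replaces weak compactness by step function approximation
of $f$ itself. That approach still needs an integral estimate on the
uncovered set, a bound for the averages, a change of exponent when
$p\ge N$, and an argument for passing to $\hat\cS$. For $\tanh f$, the
uncovered set contributes at most its measure, the coefficients lie in
$[-1,1]$ automatically, the relation between $p$ and $N$ is irrelevant,
and a.e.\ limits are already norm limits.

In particular, the $L^N_w$ bound was not used until the subsequence had
been chosen, and no property of the numbers $f_{E_\ell,w}$ was used
other than (iii). The same proof therefore gives more.

\begin{thm}\label{absgeneral}
Let $w(\Omega)<\infty$ and $1\le p<\infty$. Let $\cP$ be a set of
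real-valued measurable functions on $\Omega$, and let $\hat\cP$ consist
of the real-valued measurable a.e.-$w$ limits of sequences in $\cP$.
Assume that for each $\eta>0$ there are $E_1,\dots,E_J\in\Sigma$ with
$w(\Omega\setminus\bigcup_\ell E_\ell)<\eta$ such that each $f\in\cP$
satisfies
\begin{equation}\label{osc}
\sum_\ell\int_{E_\ell}|f-c_\ell|^p\,dw\le\eta
\end{equation}
for some real numbers $c_\ell=c_\ell(f)$. Then:

\smallskip
\noindent (a) Each sequence in $\hat\cP$ has a subsequence converging
a.e.-$w$ to a function with values in $[-\infty,\infty]$.

\noindent (b) If $\cP$ is also bounded in $L^N_w(\Omega)$ for some
$0<N\le\infty$, then the limit belongs to $L^N_w(\Omega)$, and the
subsequence converges in $L^q_w(\Omega)$ for all $0<q<N$.
\end{thm}

\begin{remark}\rm
\begin{enumerate}
\item The choice $c_\ell=f_{E_\ell,w}$ with $N>1$ gives
\cite[Theorem 1.2]{CRW}.
\item Infinite limits can occur in (a), as the constants $f_k=k$ show.
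\item Theorems \ref{general} and \ref{absgeneral} fail for $q=N$. On
$(0,1)$ with Lebesgue measure, the functions
$f_k=k^{1/N}\chi_{(0,1/k)}$ are constant on each interval
$E_\ell=(\frac1{\ell+1},\frac1\ell)$, so the hypotheses hold with
$\g=0$. They tend to $0$ pointwise, yet each has $L^N$ norm $1$.
\end{enumerate}
\end{remark}

\noindent{\bf Proof of Theorem \ref{absgeneral}:} In Step 1, take
$s=\sum_\ell\tanh(c_\ell)\chi_{D_\ell}$. The bound in \eqref{key}
becomes $2\eta$, and the extraction in Step 2 gives (a). The rest of
Step 2 and Step 3 give (b), with $M=\sup_{f\in\cP}\|f\|_{L^N_w(\Omega)}$.
The only change is that $2M^N$ replaces $(2M)^N$ when $N<1$. \qed

\medskip
The last abstract result in \cite{CRW}, Theorem 1.4 there, is local and
includes the exponent $q=p$. It follows just as quickly.

\begin{thm}\label{local}
Let $w$ be any measure on $\Sigma$, let $\Omega'\in\Sigma$,
$1\le p<\infty$ and $1<N\le\infty$, and assume (A) and ($B_p$). Consider
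pairs $(f_k,\g_k)$ with $f_k$ measurable and $\g_k\in\X$. Assume that
for each $\ep=1/j$, $j\in\mathbb{N}$, there are finitely many
$E^\ep_\ell\in\Sigma$ and $F^\ep_\ell\in\Sigma_0$ for which
$0<w(E_\ell^\ep)<\infty$, $w(\Omega'\setminus\bigcup_\ell E^\ep_\ell)=0$,
and conditions (ii), (iii) of Theorem \ref{general} hold for these
pairs. If $U=\bigcup_{\ell,j}E^{1/j}_\ell$ and
\[
M=\sup_k\big(\|f_k\|_{L^N_w(U)}+\|\g_k\|_{\X}\big)<\infty ,
\]
then a subsequence of $\{f_k\}$ converges to some $f\in L^N_w(\Omega')$
a.e.-$w$ in $\Omega'$, and in $L^q_w(\Omega')$ whenever $1\le q<N$ or
$1\le q\le p$.
\end{thm}

\noindent{\bf Proof:} The covering hypothesis gives $w(\Omega')<\infty$
and $\|f_k\|_{L^N_w(\Omega')}\le M$. Apply Theorem \ref{absgeneral} on
$\Omega'$, with the sets $E^\ep_\ell\cap\Omega'$ and the constants
$c_\ell=(f_k)_{E^\ep_\ell,w}$. The sum in \eqref{osc} is at most
$C_2M^p\ep^p$, so we obtain everything except the range $1\le q\le p$.

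For that range, repeat Step 1 on $\Omega'$ without $\tanh$. The
uncovered set is now null, and $|c_\ell|\le Mw(E^\ep_\ell)^{-1/N}$ by
H\"older's inequality. Hence all the $f_k$ lie within distance
$C_2^{1/p}M\ep$ of one compact set of step functions in
$L^p_w(\Omega')$. So $\{f_k\}$ is totally bounded in $L^p_w(\Omega')$,
and a further subsequence converges there, necessarily to $f$. Since
$w(\Omega')<\infty$, it also converges in $L^q_w(\Omega')$ for $q\le p$.
\qed

\section{An Application in the Nondegenerate Case}

The applications in \cite[\S\S2--4]{CRW} are deduced from the three
abstract theorems reproved above, and we do not repeat them. As an
illustration, we recover a well-known Euclidean result. Here the measure
is Lebesgue measure, and nothing is assumed about $\partial\Omega$.

\begin{thm}\label{euclid}
Let $\Omega\subset\mathbb{R}^n$ be an open set of finite measure, let
$1\le p<\infty$, and let $\{f_k\}\subset W^{1,p}_{loc}(\Omega)$ satisfy
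$\sup_k\|\nabla f_k\|_{L^p(\Omega)}<\infty$. Then a subsequence converges
a.e.\ to a function with values in $[-\infty,\infty]$. If $\{f_k\}$ is
also bounded in $L^N(\Omega)$, $0<N\le\infty$, then the limit lies in
$L^N(\Omega)$ and the subsequence converges in $L^q(\Omega)$ for all
$0<q<N$.
\end{thm}

\noindent{\bf Proof:} Let $\{E_\ell\}$ be the half-open dyadic cubes of
side $2^{-m}$ whose closures lie in $\Omega$. They are disjoint, hence
finite in number, and their union increases to $\Omega$ as $m\to\infty$.
On a cube $E$ of side $r$, we have the Poincar\'e inequality
$\|f-f_E\|_{L^p(E)}\le C_n r\|\nabla f\|_{L^p(E)}$, where $f_E$ is the
average of $f$ over $E$; see \cite[(7.45)]{GT}. Therefore
\[
\sum_\ell\int_{E_\ell}|f_k-(f_k)_{E_\ell}|^p\,dx
\le C_n^p\,2^{-mp}\,\|\nabla f_k\|_{L^p(\Omega)}^p .
\]
Taking $m$ large verifies the hypothesis of Theorem \ref{absgeneral}.
\qed

\medskip
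When $p<n$ and $N=np/(n-p)$, the Sobolev inequality
$\|f\|_{L^N(\Omega)}\le C\|\nabla f\|_{L^p(\Omega)}$ holds on
$W^{1,p}_0(\Omega)$ by \cite[Theorem 7.10]{GT}. Theorem \ref{euclid}
then shows that $W^{1,p}_0(\Omega)$ embeds compactly in $L^q(\Omega)$
for $1\le q<np/(n-p)$, which is the Rellich--Kondrachov theorem.

\end{document}
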